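\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Phase diagrams of two coupled order parameters with the full fluctuation interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two coupled scalar order parameters on the lattice $\mathbb Z^d$, $d\ge3$, keeping the whole local quartic interaction. For all stable couplings we prove that both disorder--order lines are continuous far from their crossing. When one field is stiff and the other is short ranged, we determine the order of the transition along the line and obtain the limiting position of the tricritical point. We prove that the continuous mean field transition can split into first order transitions into and out of an anomalous phase. First order transitions also occur for tetracritical couplings, where the exactly solvable truncation of the interaction has none.
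\end{abstract}

\maketitle

\section{INTRODUCTION}

Renormalization group (RG) theory predicts that fluctuations can change the order of a phase transition. For two competing order parameters it gives diagrams in which the disorder--order lines are of first order near their crossing and become continuous at tricritical points \cite{KNF,IL,CPV,AEK}. These predictions rest on an interpretation of runaway RG trajectories. A proof must exhibit a jump of the order parameter on one part of a line and exclude it on another. In three dimensions the second task is the harder one, since no convergent expansion reaches the critical point.

We consider the weight $e^{-F}$ on $\mathbb Z^d$, $d\ge3$, with the Ginzburg-Landau-Wilson functional
\begin{equation}
F=\frac12\sum_x\Big\{\sum_{i=1}^2\Big[\tau_i\phi_i^2+c_i(\nabla\phi_i)^2+\frac14g_i\phi_i^4\Big]+\frac12w\phi_1^2\phi_2^2\Big\}.
\label{F}
\end{equation}
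Here $\nabla$ is the nearest neighbor gradient, $c_i,g_i>0$, $w>-\sqrt{g_1g_2}$, and $\tau_i=(T-T_{ci})/T_{c1}$, where $T_{ci}$ are the trial critical temperatures. Mean field theory makes all disorder--order transitions continuous. It gives a bicritical point if $\Delta=g_1g_2-w^2<0$ and a tetracritical point if $\Delta>0$ \cite{LF}.

Nicolaides and Lisyansky \cite{NL} replaced each quartic term by a product of volume averages and solved the resulting model. For $w>g_1,g_2$ they found a first order transition into an ``anomalous'' phase, in which the field with the lower trial temperature orders. It is followed by a transition into the normal phase. For $\Delta>0$ they found only continuous transitions, and noted that RG allows a jump if $w<0$. Their truncation gives the interaction an infinite range, so it does not decide what happens for (\ref{F}).

The closest rigorous results concern one field. Continuity for $d\ge3$ was proved for the Ising model by Aizenman, Duminil-Copin and Sidoravicius \cite{ADS}, and for the $\phi^4$ model by Gunaratnam, Panagiotis, Panis and Severo \cite{GPPS}. Gunaratnam, Krachun and Panagiotis \cite{GKP} proved that the Blume--Capel model has a tricritical point, meaning a point that separates continuous from first order transitions. We use the term in the same sense. These continuity proofs need a representation by Ising ferromagnets with pair interactions, and we know of none for (\ref{F}) with generic couplings.

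We prove the following for the functional (\ref{F}) itself.
\begin{itemize}
\item For all couplings, the outer parts of both disorder--order lines are continuous. For large $w$ and $c_1$ there is a tricritical point (Theorem~\ref{T1}).
\item For $\Delta\le0$, large $c_1$ and small $c_2$, the order of the transition changes near the root of an explicit equation (Theorem~\ref{T2}).
\item The splitting and the anomalous phase found in \cite{NL} occur (Theorem~\ref{T3}).
\item First order transitions occur with $\Delta>0$, for both signs of $w$ (Theorem~\ref{T4}).
\end{itemize}

The main tool is Proposition~\ref{P1}. It starts from the four-replica variables of Ellis, Monroe and Newman \cite{EMN} and extends the Lebowitz inequality to replicas in different states, in the presence of a second unbounded field. The comparison of coexisting states through replicas goes back to Lebowitz \cite{Leb}. The jumps are caused by the mechanism of Larkin and Pikin \cite{LP69} and of Coleman and Weinberg \cite{CW}. We establish them by a forbidden gap argument of the type developed in \cite{KS,BC,BK}. Our thresholds for ``large'' and ``small'' are not explicit. We do not treat critical exponents or the uniqueness of the tricritical point.

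\section{GENERAL RELATIONS}

\subsection{Equilibrium states}

We use tori with $V$ sites, whose side is a power of two. The letters $C$ and $c$ without indices denote positive constants.

An equilibrium state is a translation invariant measure that minimizes the free energy per site. We use the following standard facts \cite{LP76,Kunsch,Georgii}. The minimum equals $\lim(-V^{-1}\ln Z)$. Equilibrium states are Gibbs measures, and their ergodic components are equilibrium states. Weak limits of torus measures, or of equilibrium states with converging parameters, are equilibrium states.

The order parameter $m_i$ is the largest value of $\av{\phi_i}$ in an equilibrium state. It is upper semicontinuous in the parameters. Let $\mu_i$ be obtained by adding a field $h_i>0$ conjugate to $\phi_i$ and letting $V\to\infty$ and then $h_i\to0$ along subsequences. Almost all ergodic components of $\mu_i$ have $\av{\phi_i}=m_i$. In the states $\mu_1,\mu_2$, integration by parts gives, for $j\ne i$,
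\begin{align}
\tau_i\av{\phi_i^2}+\tfrac12\av{\phi_i^2(g_i\phi_i^2+w\phi_j^2)}&\le1,\label{SD1}\\
2dc_i+\tau_i+\tfrac32g_i\av{\phi_i^2}+\tfrac12w\av{\phi_j^2}&\ge0.\label{SD2}
\end{align}
The same holds on the torus, up to a term that vanishes with the external field.

Reflection positivity supplies three estimates \cite{FSS,FILS}. The first is the chessboard estimate. Tile the torus by equal cubes $Q$, and let $G_Q\ge0$ be a reflection symmetric function of the fields in $Q$. Then $\av{\prod_QG_Q}\le\prod_Q\av{\widetilde G_Q}^{|Q|/V}$, where $\widetilde G_Q$ is the product of copies of $G_Q$ in all cubes. The second is Gaussian domination, $\av{\exp\sum_et_e\nabla_e\phi_i}\le\exp(\sum_et_e^2/2c_i)$, where $e$ runs over edges. The third is the infrared bound, which in $\mu_1$ and $\mu_2$ implies
\begin{equation}
\Big\langle\Big(|B|^{-1}\sum_{x\in B}\phi_i(x)\Big)^2\Big\rangle\le m_i^2+I_B/c_i .
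\label{IR}
\end{equation}
The constant $I_B$ depends only on the cube $B$ and tends to zero as $B$ grows. For a single site we call it $I$.

We also use the random cluster representation of the signs \cite{Grimmett,PV}. Given the fields, declare each edge $xy$ independently $i$-open with probability $1-\exp(-2c_i[\phi_i(x)\phi_i(y)]_+)$. The signs of finite clusters are symmetric. Hence an ergodic state with $\av{\phi_i}\ne0$ has an infinite $i$-cluster almost surely.

\begin{lemma}\label{L1}
Let $\tau_1,\tau_2\ge-L$. Then $m_i=0$ if $c_i/\max(1,\tau_i)$ is below a positive constant depending only on $L,g_1,g_2,w,d$. Also, $m_i=0$ if $w\ge0$ and $\tau_i>0$.
\end{lemma}

\begin{proof}
Put $b=\max(1,\tau_i)/2$. The sum of the two inequalities (\ref{SD1}) shows that $b\av{\phi_i^2}\le C$ when $\tau_i$ is lowered by $b$. By convexity, this lowering raises $\ln Z$ by at most $CV$. The chessboard estimate then bounds the mean of a product of $n$ factors $e^{b\phi_i^2/2}$ at distinct sites by $C^n$. So a self-avoiding path of $n$ edges is $i$-open with probability at most $C(Cc_i/b)^n$, and there is no infinite cluster if $c_i/b$ is small.

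For the second claim use $\tau_i\av{\phi_i}+\frac12\av{\phi_i(g_i\phi_i^2+w\phi_j^2)}=h_i$. The second term is nonnegative by the first Griffiths inequality for the signs.
\end{proof}

By the Griffiths inequalities for the signs, the law of $(|\phi_1|,-|\phi_2|)$ satisfies the FKG lattice condition if $w\ge0$. For $w\le0$ the law of $(|\phi_1|,|\phi_2|)$ does. The conditional mean of $\phi_1(0)$ increases with $|\phi_1|$, so $m_1$ is nonincreasing in $\tau_1$. Define the transition line
\[
\tau_1^c(\tau_2)=\sup\{\tau_1:\ m_1>0\}.
\]
For fixed $c_1,g_1,g_2,w$ it is bounded uniformly in $c_2$ and in $\tau_2\ge-L$. The upper bound is Lemma~\ref{L1}. The lower bound follows from (\ref{SD2}) and (\ref{IR}), because for $w>0$ Eq.~(\ref{SD1}) bounds $\av{\phi_2^2}$ independently of $\tau_1$.

The transition is of \emph{first order} if $m_1>0$ at $\tau_1^c$, and \emph{continuous} otherwise. It is a \emph{disorder--order} transition if $m_2=0$ near that point.

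\subsection{Absence of a jump}

Write $\phi=\phi_1$, and let $y$ be a constant multiple of $\phi_2$. Consider a sequence of systems (\ref{F}) whose weights take the form
\begin{equation}
\prod_xe^{-\Phi_n(\phi_x,y_x)}\prod_{\av{xx'}}e^{J\phi_x\phi_{x'}+j_ny_xy_{x'}},\qquad J>0,\quad j_n\to0 .
\label{seq}
\end{equation}
Assume that $\Phi_n\to\Phi$ locally uniformly and that $\Phi_n\ge b(\phi^4+y^2)-C$ with $b>0$. Then the even functions $u_n(\phi)=-\ln\int e^{-\Phi_n}dy$ converge locally uniformly to a limit $u$. For four replicas $\phi^1,\dots,\phi^4$ define the orthogonal combinations
\begin{align*}
\alpha_1&=\tfrac12(\phi^1+\phi^2+\phi^3+\phi^4),&\alpha_2&=\tfrac12(\phi^1+\phi^2-\phi^3-\phi^4),\\
\alpha_3&=\tfrac12(\phi^1-\phi^2+\phi^3-\phi^4),&\alpha_4&=\tfrac12(-\phi^1+\phi^2+\phi^3-\phi^4).
\end{align*}

\begin{proposition}\label{P1}
Suppose that $u$ is smooth and $u'''>0$ on $(0,\infty)$. Then for all large $n$, the product of any four equilibrium states of the $n$th system satisfies
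\begin{equation}
\av{\alpha_1(x_1)\alpha_2(x_2)\alpha_3(x_3)\alpha_4(x_4)}\ge0\quad\text{for all }x_1,\dots,x_4 .
\label{star}
\end{equation}
Moreover, $|\av\phi|$ is the same in all ergodic equilibrium states, and $m_1$ is continuous at the parameters of this system.
\end{proposition}

\begin{proof}
We show that the four-replica partition function is a sum of positive terms. We then show that each term increases with a coupling to the observable in (\ref{star}), even when that coupling is slightly negative.

\emph{Step 1: expansion in signs.} In each replica write $y=Y_n(\phi,\xi)$, where $Y_n(\phi,\cdot)$ is the quantile function of the density $e^{u_n-\Phi_n}$. The site measure becomes $e^{-u_n(\phi)}d\phi\,d\xi$ with $\xi\in(0,1)$. The function $Y_n$ is even in $\phi$, and on compact sets it is bounded uniformly in $n$. From now on $\xi$ and $Y$ denote vectors of four replicas, and $\rho_n=\exp[-\sum_ku_n(\phi^k)]$. The total weight is the product over edges of
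\[
K_n=(\rho_n\rho_n')^{1/2d}\exp(J\alpha\cdot\alpha'+j_nY\cdot Y'),
\]
where primes refer to the second end of the edge.

The group $\{\pm1\}^4$ acts on $\alpha$ by sign changes. An even element permutes the $\phi^k$, up to a common sign. Let it permute the components of $\xi$ in the same way, and let the sign change of $\alpha_1$ alone fix $\xi$. This defines a measure preserving action of the whole group. Almost every $(\alpha,\xi)$ is uniquely $\zeta z$, with $\zeta\in\{\pm1\}^4$ and $z=(r,\xi)$, $r_i>0$. With $\zeta_A=\prod_{i\in A}\zeta_i$, expand
\[
K_n(\zeta z,\zeta'z')=\sum_{A,A'\subset\{1,2,3,4\}}K_n^{AA'}(z,z')\,\zeta_A\zeta'_{A'} .
\]
The kernel is invariant when one even element acts at both ends. Hence only pairs with $A'=A$ or $A'=A^c$ occur. We call these pairs allowed.

The sum $\sum_ku(\phi^k)$ depends on $\zeta$ only through $\pi=\zeta_1\zeta_2\zeta_3\zeta_4$. Its value at $\pi=-1$ minus its value at $\pi=1$ is
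\[
\frac12\int_{|t_i|\le r_i/2}u''''(t_1+\dots+t_4)\,d^4t=-\frac12\int u'''(t)\chi'(t)\,dt>0 .
\]
Here $\chi$ is a convolution of four indicators of symmetric intervals, so it is even and unimodal. This positivity is the observation of \cite{EMN}. In the limit, therefore, $\rho^{1/2d}=p_0+p_1\pi$ with $p_0(r),p_1(r)>0$, and
\begin{equation}
K_\infty^{AA}=p_0p_0'k_A+p_1p_1'k_{A^c},\qquad
K_\infty^{A^cA}=p_1p_0'k_A+p_0p_1'k_{A^c},
\label{K}
\end{equation}
where $k_A=\prod_{i\in A}\sinh(Jr_ir_i')\prod_{i\notin A}\cosh(Jr_ir_i')$. Every allowed coefficient of $K_\infty$ is strictly positive.

\emph{Step 2: bad values.} Call $z$ \emph{good} if $r\in[\delta,M]^4$ and $\xi\in[\delta,1-\delta]^4$, and \emph{bad} otherwise. Here $\delta<1/3$ and $M>2$. Call $z$ \emph{standard} if it lies in $S=[1,2]^4\times[\frac13,\frac23]^4$. By compactness, for $n\ge n(\delta,M)$ each allowed $K_n^{AA'}$ is within a factor $2$ of (\ref{K}) when both ends are good. Put
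\[
\Lambda_n(z)=Ce^{CM|r|+C|r|^2}\max_\zeta\big[\rho_ne^{b|Y|^2/2}\big](\zeta z).
\]
Take an edge with good ends, and replace a standard value at one or both ends by an arbitrary value. We claim that $|K_n^{AA'}|$ is multiplied by at most $\Lambda_n^{1/2d}$ for each replaced end. This holds for $n\ge n(\delta,M)$, with $C$ independent of $\delta$ and $M$.

If both ends are replaced, the old coefficient is at least $c$. It suffices to use $2\alpha\cdot\alpha'\le|r|^2+|r'|^2$ and the same inequality for $Y$. Suppose that one end is replaced, and first set $j_n=0$ in the new coefficient. It then has the form (\ref{K}), and we compare it term by term with the old one. The factors $p_0',p_1'$ cancel up to a constant. The ratio of the factors $k_A$ is at most $\prod_i(1+r_i)e^{JMr_i}$, since $t\le\sinh t\le te^t$. Finally, $|e^{j_nY\cdot Y'}-1|\le o(1)e^{b|Y|^2/4d}$ for good $z'$, while the old coefficient is at least $c(\delta,M)$. So restoring $j_n$ preserves the bound for large $n$. This proves the claim.

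The number
\[
q=|S|^{-1}\int_{\rm bad}\Lambda_n(z)\prod_i(1+r_i)\,dz
\]
can be made arbitrarily small, uniformly in $n$. Indeed, where $\max r_i>M$ we have $M\le|\alpha|$. In the variables $(\alpha,Y)$ the integrand is then at most $C\exp(-c|\alpha|^4-b|Y|^2/2)$, so this part is small for large $M$. For fixed $M$, the rest of the bad set has volume $O(\delta)$, and on it the integrand is bounded in $L^{3/2}$. We fix $M$ and then $\delta$ so that
\begin{equation}
(2d+1)4^{2d+1}q\le\tfrac12 .
\label{q}
\end{equation}
We then fix $n$. No later choice affects it.

\emph{Step 3: monotonicity.} Fix $x_1,\dots,x_4$ and $R\ge2$. Let $\psi(t)=\max(-R,\min(t,R))$ and $O_x=\prod_i\psi(\alpha_i(x+x_i))$. Let $\mathcal Z(\varepsilon)$ be the four-replica partition function with the extra factor $\prod_x(1+\varepsilon_xO_x)$.

A labeling assigns an allowed pair to every edge. Labelings form a group under symmetric difference. The source at a site is the sum of the $2d$ labels next to it. Summation over $\zeta$ keeps exactly the labelings whose sources cancel the signs of the inserted factors $O_x$. We construct a labeling $\lambda_x$ with the sources of $O_x$ as follows. Join $x+x_i$ to $x$ by a path labeled $(\{i\},\{i\})$, for each $i$. Then add one edge labeled $\{1,2,3,4\}$ at $x$ and $\emptyset$ at its other end. Let $x+N$ be the set of sites involved. If the factors $O_x$, $x\in T$, are inserted, the surviving labelings are $\lambda+\sum_{x\in T}\lambda_x$ with $\lambda$ sourceless.

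At every bad site introduce a dummy value, uniform in $S$, and regard the bad value as replacing it. This gives
\begin{equation}
\mathcal Z(\varepsilon)=16^V\int_{\rm good}dz\sum_{\lambda\ \rm sourceless}\Big[\prod_eK_n^{\lambda_e}\Big]\,\Xi(z,\lambda;\varepsilon).
\label{Z}
\end{equation}
The bracket is positive. The factor $\Xi$ is the sum of the relative weights of all insertions and of all replacements at sites with $z_x\in S$.

Call insertions and replacements objects. An insertion at $x$ has support $x+N$. A replacement at $x$ has support consisting of $x$ and its neighbors. The terms of $\Xi$ factorize over groups of objects with disjoint supports. By Step 2, the modulus of the weight of a group is at most $q$ per replacement times $C_1|\varepsilon_x|$ per insertion. The constant $C_1$ may depend on $\delta,M,N,R$. Choose $\varepsilon_1$ with $|N|4^{|N|}C_1\varepsilon_1\le\frac12$, and allow complex $|\varepsilon_x|\le\varepsilon_1$.

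Together with (\ref{q}), this implies that the sum of $|\text{weight}|\,2^{|\text{support}|}$ over the connected groups covering a given site is at most $1$. To see this, use induction on the number of objects. After removal of one object covering the site, each site of its support is covered by at most one of the remaining connected groups.

Let $\Xi_D$ be $\Xi$ restricted to objects supported in $D$. Singling out the group that covers $x$, as in \cite{GK}, gives by induction on $|D|$
\begin{equation}
|\Xi_D/\Xi_{D\setminus x}-1|\le\tfrac12 .
\label{ratio}
\end{equation}
Thus $\Xi\ne0$ in the polydisc, and $\Xi>0$ at its real points.

Write $\Xi=\Xi^0+\varepsilon_x\Xi^1$, and give all other variables a common value $\varepsilon$. The absence of zeros shows that $|\Xi^1/\Xi^0|\le1/\varepsilon_1$ for $|\varepsilon|\le\varepsilon_1$. At $\varepsilon=0$, $\Xi^1$ is a product of two factors. The first is the relative weight of the single insertion without replacements, which is bounded below by a positive constant. The second is a sum over replacements for the labeling $\lambda+\lambda_x$. It also obeys (\ref{ratio}), because the factor $\prod(1+r_i)$ in $q$ absorbs the change of $|O_x|$. Restricted to the complement of $x+N$, it coincides with $\Xi^0$. It is therefore at least $3^{-|N|}\Xi^0$.

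So $\Xi^1/\Xi^0$ has a positive lower bound at $\varepsilon=0$, uniformly in $z,\lambda,V$. By the Schwarz lemma the ratio changes by at most $2|\varepsilon|/\varepsilon_1^2$. It stays positive for real $|\varepsilon|\le\varepsilon_0$, with $\varepsilon_0$ independent of $z,\lambda,V$. By (\ref{Z}),
\begin{equation}
\mathcal Z(-\varepsilon)\le\mathcal Z(0),\qquad0<\varepsilon\le\varepsilon_0 .
\label{mono}
\end{equation}

\emph{Step 4: conclusion.} Use the product of four equilibrium states, restricted to a box, as a trial measure for $\mathcal Z(-\varepsilon)$, with $\varepsilon<R^{-4}$. Jensen's inequality gives
\[
\liminf V^{-1}\ln[\mathcal Z(-\varepsilon)/\mathcal Z(0)]\ge\av{\ln(1-\varepsilon O_0)} .
\]
By (\ref{mono}) the right side is nonpositive. Letting $\varepsilon\to0$ and then $R\to\infty$ proves (\ref{star}).

For ergodic states, averaging each $x_i$ over a large cube gives $\prod_i\av{\alpha_i}\ge0$. Suppose that two ergodic states have means $m>m'\ge0$. Put the first in replica 1 and the second in the other three. Then
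\[
\prod_i\av{\alpha_i}=-\tfrac1{16}(m+3m')(m-m')^3<0,
\]
a contradiction. By symmetry, $|\av\phi|=m_1$ in every ergodic state.

Finally, take parameters converging to the given ones, and a limit of the corresponding states $\mu_1$. In this limit the left side of (\ref{IR}) is at least $m_1^2$ for every $B$. Since $I_B\to0$, the function $m_1$ is lower semicontinuous at the given point, hence continuous.
\end{proof}

\subsection{Presence of a jump}

Let $f(\sigma)$ be the exact free energy per site of the field $\phi_2$ alone, with $\tau_2$ replaced by $\sigma$. It is concave in $\sigma$ and jointly continuous in $\sigma$ and $c_2\ge0$. For $s\ge0$ put
\begin{equation}
W(s)=\tfrac12\tau_1s+f(\tau_2+\tfrac12ws),\qquad U(s)=W(s)+\tfrac18g_1s^2 .
\label{U}
\end{equation}
Thus $U(\phi^2)$ is the free energy in a uniform field $\phi_1=\phi$. Stability gives $U(s)\ge cs^2-C$. Local stability of $\phi_1=0$ is expressed by the condition
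\begin{equation}
W(s)-W(0)\ge as\quad\text{for }0\le s\le8\eta^2,
\label{S}
\end{equation}
with some $a,\eta>0$. Since $W$ is concave, it suffices to check it at $s=8\eta^2$.

\begin{proposition}\label{P2}
Fix $g_1,g_2,w,a,\eta$. The following hold as $c_1\to\infty$, uniformly for bounded $\tau_1,\tau_2,c_2$.

(i) $U(m_1^2)-\min U\to0$.

(ii) If (\ref{S}) holds and $c_1$ is large, then either $m_1=0$ or $m_1\ge\eta$.

(iii) Suppose in addition that $U(s)-U(0)\ge a\eta^2$ whenever $s\ge\eta^2$ and $\tau_2+ws/2<1$. If $m_1>0$, there is an ergodic equilibrium state with $\av{\phi_1}=m_1$ and $\av{\phi_2}=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: defects.} Let $k$ be the power of two with $k^8\le c_1<(2k)^8$, and tile the lattice by cubes of side $k$. Write $\phi=\phi_1$ and $\tilde\tau=\tau_1+w\phi_2^2/2$. Call a site \emph{small} if $|\phi|<2\eta$. Fix $0<\gamma\le a\eta^2/2$. A cube is \emph{defective} if one of the following holds:
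\begin{itemize}
\item[(D1)] $|\nabla_e\phi|>k^{-2}$ on some edge meeting it;
\item[(D2)] $\phi_2^2>k$ at one of its sites;
\item[(D3)] $U(\phi^2)>\min U+\gamma$ at all its sites;
\item[(D4)] all its sites are small, and the average of $\tilde\tau$ over it is less than $a$.
\end{itemize}
We claim that $n$ given cubes are all defective with probability at most $e^{-ckn}$. It suffices to treat each type separately. For (D1) use Gaussian domination and $c_1k^{-4}\ge k^4$. For (D2) use the exponential moment bound in the proof of Lemma~\ref{L1}.

For the other types, let $Z_2[\sigma]$ be the partition function of $\phi_2$ with a site dependent parameter $\sigma_x$. The chessboard estimate gives $Z_2[\sigma]\le\exp[-\sum_xf_V(\sigma_x)]$. Here $f_V$ is the torus free energy, which converges to $f$ locally uniformly. The bound $U\ge cs^2-C$ also holds with $f_V$, uniformly in $V$.

Let $Z_G(\epsilon)$ be the Gaussian integral with action $\frac12\sum[c_1(\nabla\phi)^2+\epsilon\phi^2]$. For fixed $\epsilon>0$ we have $Z_G(\epsilon)/Z_G(1)=e^{o(1)V}$, where $V\to\infty$ first and $c_1\to\infty$ second. Apply Jensen's inequality with the Gaussian measure centered at a minimizer of $U(\phi^2)$. Its variance tends to zero and $\ln Z_2$ is convex, so
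\[
Z\ge Z_G(1)\,e^{-V(\min U+o(1))} .
\]
If (D3) holds in every cube, then $U(\phi^2)\ge\min U+3\gamma/4+\epsilon\phi^2/2$ at all sites, for a fixed small $\epsilon$. This event therefore has probability at most $e^{-\gamma V/2}$.

If (D4) holds in every cube, insert the factor $\exp[-2\eta^2\sum_x(\tilde\tau_x-a)]\ge1$. After integration over $\phi_2$, the potential at each site is at least
\[
W(\phi^2+4\eta^2)-2a\eta^2\ge U(0)+2a\eta^2,
\]
by (\ref{S}). This event has probability at most $e^{-a\eta^2V}$. The chessboard estimate now proves the claim. The bounds persist in a sufficiently small field $h_1$. Since the events are open, they pass to $\mu_1$.

By (\ref{IR}), $\av{(\phi-m_1)^2}\le I/c_1$ in $\mu_1$. Together with the bounds for (D1) and (D3), which do not use (\ref{S}), this proves (i), because $\gamma$ is arbitrarily small.

\emph{Step 2: crossings.} Suppose that a nondefective cube contains a small site. Then $\phi^2<8\eta^2$ throughout the cube. By (\ref{S}) and the absence of (D3), one of its sites has $\phi^2\le\eta^2/2$. Hence all its sites, and all their neighbors, are small.

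Tile the lattice by blocks $B$ of side $\ell=k^8$. Let $B^+$ be the union of $B$ and the blocks touching it. Call $B$ \emph{regular} if $B^+$ contains no defective cube. For a regular block either all sites of $B^+$ are small or none is, and we call the block small or large accordingly. A small block is \emph{crossed} if a $1$-open path joins $B$ to the boundary layer $\partial$ of $B^+$.

To bound the probability of a crossing, condition on $\phi_2$ and on $\phi$ outside $B^+\setminus\partial$. We may assume that $|\phi|<2\eta$ on $\partial$, that $|\tilde\tau|\le Ck$ on $B^+$, and that the average of $\tilde\tau$ in each cube is at least $a$. On a cube, split a test function $g$ into its mean $\bar g$ and the remainder $g'$. The Poincar\'e inequality gives
\[
\sum[c_1(\nabla g)^2+\tilde\tau g^2]\ge k^6\|g'\|^2+a\|\bar g\|^2-Ck\,(2\|\bar g\|\|g'\|+\|g'\|^2)\ge\tfrac a2\|g\|^2 .
\]
So the Dirichlet operator $H=-c_1\nabla^2+\tilde\tau$ on $B^+\setminus\partial$ is at least $a/2$. Conjugation by $e^{\vartheta x_\nu}$ changes its symmetric part by at most $2c_1(\cosh\vartheta-1)$. As in \cite{CT}, it follows that $|H^{-1}(x,x')|\le(4/a)\exp(-c|x-x'|/\sqrt{c_1})$.

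Consider the Gaussian field with operator $H$ and boundary values $|\phi|$. Its moduli and open edges are positively associated. Indeed, the moduli satisfy the FKG condition, and the conditional random cluster measure is positively associated and increasing in the moduli. The actual law, conditioned on all sites being small, differs from this one by a decreasing factor. That factor is $\prod e^{-g_1\phi^4/8}1_{|\phi|<2\eta}$, times the indicator that no open path joins boundary sites of opposite signs. It therefore suffices to bound the crossing probability for the Gaussian field.

For $x\in B$ the Gaussian mean $\bar\phi_x$ equals $\av{|\phi_x|1_{x\leftrightarrow\partial}}$, and it is at most $e^{-c\sqrt{c_1}}$. The density of $\phi_x$ is at most $C\sqrt{c_1}$. So the probability of $x\leftrightarrow\partial$ is at most $Ct\sqrt{c_1}+\bar\phi_x/t$ for every $t>0$. Optimizing in $t$ and summing over $x$ bounds the conditional crossing probability by $e^{-c\sqrt{c_1}}$.

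In case (iii), also call a large block crossed if a $2$-open path joins it to $\partial$. In such a $B^+$ the field $\phi$ is bounded, $\tau_2+w\phi^2/2\ge\frac12$, and $\phi_2^2\le k$. The same argument with the two fields interchanged gives the same bound.

\emph{Step 3: Peierls argument.} Call a block exceptional if it is irregular or crossed. The crossing bounds multiply for blocks with disjoint $B^+$. Hence $n$ given blocks are all exceptional with probability at most $p^n$, where $p\to0$ as $c_1\to\infty$.

Almost surely, all clusters of touching exceptional blocks are finite, and only finitely many enclose a given point. Remove these clusters together with their interiors. The remaining set of blocks is connected, since the outer boundary of each cluster is connected \cite{Timar}. Its blocks are therefore all small or all large. It meets every infinite path, and it contains the origin with probability $1-O(p)$.

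If $m_1>0$, there is an infinite $1$-cluster $\mu_1$-almost surely, so the remaining blocks are large. By (\ref{IR}),
\[
m_1^2\ge4\eta^2(1-O(p))-I/c_1\ge\eta^2 .
\]
This proves (ii). In case (iii) these blocks also exclude an infinite $2$-cluster. Hence $\av{\phi_2}=0$ in almost every ergodic component of $\mu_1$.
\end{proof}

We will use the following criterion: \emph{if at some $\tau_1$ condition (\ref{S}) holds and $\min U<U(0)$, then for large $c_1$ the transition at this $\tau_2$ is of first order, with a jump of at least $\eta$.} Indeed, $m_1>0$ at this $\tau_1$ by (i). Condition (\ref{S}) persists when $\tau_1$ grows. At a sufficiently large fixed $\tau_1$ the only minimizer of $U$ is $0$, so $m_1=0$ by (i) and (ii). Between these values (ii) forces a jump. Both hypotheses survive small changes of $\tau_2$ and $c_2$, with a smaller $a$, so the conclusion is locally uniform in these parameters.

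\section{PHASE DIAGRAMS}

We first apply the two propositions for arbitrary $c_2$.

\begin{theorem}\label{T1}
(a) Let $c_i,g_i>0$ and $w>-\sqrt{g_1g_2}$. For all sufficiently large $\tau_2$, the transition at $\tau_1^c(\tau_2)$ is a continuous disorder--order transition. The same holds with the indices interchanged.

(b) Fix $c_2,g_1,g_2$ and $\tau_2>0$. If $w$ is large, and then $c_1$ is large, the transition at this $\tau_2$ is a first order disorder--order transition. The line $\tau_1^c$ then contains a tricritical point.
\end{theorem}

\begin{proof}
(a) Take any sequence $\tau_2\to\infty$, and a subsequence along which $\tau_1=\tau_1^c(\tau_2)$ converges. With $y=\sqrt{\tau_2}\,\phi_2$ the weight has the form (\ref{seq}), where $J=c_1$ and $j_n=c_2/\tau_2$. The lower bound on $\Phi_n$ holds because the quartic form is positive definite. In the limit $u'''=3g_1\phi$. By Proposition~\ref{P1}, $m_1$ is continuous at $\tau_1^c$, and hence zero there, for all late terms of the subsequence. Lemma~\ref{L1} gives $m_2=0$.

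(b) The concave function $f$ grows like $\frac12\ln\sigma$, so it is not affine on $[\tau_2,\infty)$. Choose $\sigma_1>\tau_2$ and $b$ with
\[
\frac{f(\sigma_1)-f(\tau_2)}{\sigma_1-\tau_2}<b<f'(\tau_2+),
\]
and put $\tau_1=-wb$. With $\sigma=\tau_2+ws/2$ we have $W(s)-W(0)=f(\sigma)-f(\tau_2)-b(\sigma-\tau_2)$. Thus (\ref{S}) holds, and $W(s)<W(0)$ at $\sigma=\sigma_1$. The quartic term there equals $g_1(\sigma_1-\tau_2)^2/2w^2$, so $\min U<U(0)$ for large $w$. The criterion applies, and $m_2=0$ by Lemma~\ref{L1}.
\end{proof}

For small $c_2$ the diagrams are governed by the single integral
\[
f_0(\sigma)=-\ln\int e^{-\sigma y^2/2-g_2y^4/8}dy .
\]
Let $E(\sigma)$ and $v(\sigma)$ be the mean and the variance of $y^2$ under this weight. Then $f_0'=E/2$ and $E'=-v/2$. At $c_2=0$,
\begin{equation}
W'(0)=\tfrac12\tau_1+\tfrac14wE(\tau_2),\qquad U''(s)=\tfrac14g_1-\tfrac1{16}w^2v(\tau_2+\tfrac12ws).
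\label{U2}
\end{equation}

\begin{lemma}\label{L2}
There is a $\sigma_*$ such that $v>4/g_2$ for $\sigma<\sigma_*$. On $[\sigma_*,\infty)$ we have $v'<0$, and $v$ decreases from $4/g_2$ to $0$.
\end{lemma}

\begin{proof}
Rescale $y$ so that $g_2=2$, and put $G=\sigma+E$. Integration by parts gives $\av{y^4}=1-\sigma E$, so
\[
v=1-EG,\qquad G'=1-\tfrac12v,\qquad v'=\tfrac12vG-E(1-\tfrac12v).
\]
We show that $v'<0$ wherever $v\le2$. If $G\le0$, this follows from the last formula, since $G=0$ forces $v=1$. At a zero of $G$ we have $G'=\frac12$, so the set $\{G>0\}$ is an interval extending to $+\infty$. On it $v<1$. At any critical point in it, $v''=v(1-v/2)>0$, so $v$ has no local maximum there. Since $v>0$ and $v\to0$ at $+\infty$, we get $v'<0$ on this interval too.

It remains to show that $v>2$ somewhere. Laplace's method gives
\begin{equation}
f_0(\sigma)=-\tfrac14\sigma^2+\tfrac12\ln(|\sigma|/4\pi)+o(1),\qquad\sigma\to-\infty .
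\label{lap}
\end{equation}
If $v\le2$ everywhere, then $f_0+\sigma^2/4$ is convex. A convex function cannot grow logarithmically at $-\infty$.
\end{proof}

Suppose now that
\begin{equation}
w^2v(\tau_2)>4g_1 .
\label{first}
\end{equation}
At $c_2=0$ and $\tau_1=-wE(\tau_2)/2$, Eq.~(\ref{U2}) gives $U'(0)=0$ and $U''(0)<0$. Hence $\min U<U(0)$. A small increase of $\tau_1$ preserves this and yields (\ref{S}). By the criterion and Lemma~\ref{L1}, inequality (\ref{first}) implies a first order disorder--order transition for all small $c_2$ and all large $c_1$. The thresholds are uniform on compact sets of such $\tau_2$.

\subsection{Bicritical point phase diagram}

Let $\Delta\le0$, so that $w>0$ and $4g_1/w^2\le4/g_2$. By Lemma~\ref{L2} the equation
\begin{equation}
w^2v(\tau_t)=4g_1
\label{tri}
\end{equation}
has exactly one root. It is the limiting position of the tricritical point.

\begin{theorem}\label{T2}
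Let $\Delta\le0$ and $0<\epsilon<L$. Take $c_1$ sufficiently large, and then $c_2$ sufficiently small. The transition at $\tau_1^c(\tau_2)$ is a disorder--order transition, which is
\begin{align*}
\text{of first order for}\quad&\tau_t-L\le\tau_2\le\tau_t-\epsilon,\\
\text{continuous for}\quad&\tau_t+\epsilon\le\tau_2\le\tau_t+L .
\end{align*}
\end{theorem}

\begin{proof}
In the first interval (\ref{first}) holds. For the second, fix $c_1$ and take any sequence with $c_2\to0$ and $\tau_2$ in that interval. Pass to a subsequence along which $\tau_2$ and $\tau_1^c$ converge. The weight has the form (\ref{seq}) with $y=\phi_2$ and $j_n=c_2$. In the limit $u(\phi)=U(\phi^2)+dc_1\phi^2$, with $U$ taken at $c_2=0$. By (\ref{U2}) and Lemma~\ref{L2}, $U''>0$ and $U'''>0$ for all $s\ge0$. Hence
\[
u'''(\phi)=12\phi\,U''(\phi^2)+8\phi^3U'''(\phi^2)>0\qquad(\phi>0).
\]
Proposition~\ref{P1} gives continuity, and Lemma~\ref{L1} gives $m_2=0$.
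\end{proof}

We turn to the splitting. Let $g_1=g_2=g<w$ and $T_{c1}<T_{c2}$. Cooling moves the system along the line
\[
\tau_2=t,\qquad\tau_1=t+\theta,\qquad\theta=(T_{c2}-T_{c1})/T_{c1}>0 .
\]
Mean field theory gives one continuous transition, at $t=0$, into the normal phase with $\phi_2\ne0$. In that theory $\phi_1$ never orders. Define
\[
\beta=\inf_{x>0}\Big[1+e^{-x}-\frac{1-e^{-x}}x\Big].
\]
Then $\frac23<\beta\le1$. Indeed, the bracket tends to $1$ at both ends, and the power series give $e^x/3-(e^x-1-x)/x\ge(24-12x+x^3)/72>0$.

\begin{theorem}\label{T3}
Let $1/\beta<w/g<3/2$. Choose successively $c_2$ small, $\theta$ small and $c_1$ large. There are $t_+>t_-$, and $\eta>0$ independent of $c_1$, with the following properties.

(a) For $t>t_+$ the system is disordered: $m_1=m_2=0$.

(b) At $t_+$, at $t_-$, and on an interval between them, there is an ergodic equilibrium state with $\av{\phi_1}\ge\eta$ and $\av{\phi_2}=0$.

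(c) On an interval immediately below $t_-$ we have $m_1=0$ and $m_2\ge\eta$.
\end{theorem}

Thus the disordered phase ends in a first order transition into the anomalous phase. At a lower temperature the anomalous phase gives way to the normal one, again with a jump. The theorem does not exclude further transitions between $t_-$ and $t_+$.

\begin{proof}
Rescale both fields so that $g=2$. Then $2/\beta<w<3$. Let $c_2\le1$ and $0\le\theta\le1$.

Dropping the gradient term, or using a product trial measure, gives $f_0\le f\le f_0+dc_2E$. In particular $f(\sigma)\ge-\frac14\min(\sigma,0)^2-C$, and $f(\sigma)=\frac12\ln(\sigma/2\pi)+o(1)$ as $\sigma\to+\infty$. Restricting all spins to an interval of length $|t|^{-1/2}$ around $|t|^{1/2}$ gives $f(t)\le-t^2/4+C\ln|t|$ for $t\le-2$. These bounds have three consequences for $t\le-L_0$, where $L_0$ is large and independent of $c_2$ and $\theta$.

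First, at $\theta=0$, Eq.~(\ref{lap}) gives
\begin{equation}
U(|t|)-U(0)\le\tfrac12\ln(w-2)+o(1)\le-c .
\label{win}
\end{equation}
This is the entropy gain that stabilizes the anomalous phase.

Second,
\[
U(s)-U(0)\ge\tfrac1{16}(w-2)\,s\,[4|t|-(w+2)s]-C\ln|t| .
\]
When $t+ws/2\le1$, the bracket is at least $c|t|$. In particular $W(1)-W(0)\ge1$, and concavity gives $W(s)-W(0)\ge s$ on $[0,1]$. It follows that
\begin{equation}
U(s)-U(0)\ge\min(s,1)\qquad\text{if }t+ws/2\le1 .
\label{gap}
\end{equation}
So (\ref{S}) and the hypothesis of Proposition~\ref{P2}(iii) hold for all $a\le1$ and $\eta^2\le1/8$.

Third, if $t+ws/2\ge0$, then
\begin{equation}
U(s)-U(0)\ge\tfrac12\theta|t|-C\ln|t| .
\label{lose}
\end{equation}

Now let $-L_0\le t\le0$. In the single integral with $\sigma=t$, integrate by parts against $(1-e^{-x})/y$, where $x=|t|y^2$. This gives
\[
E(t)\ge\av{y^2(1-e^{-x})}=|t|\Big\langle1+e^{-x}-\frac{1-e^{-x}}x\Big\rangle\ge\beta|t| .
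\]
Since $w\beta>2$ and $E>0$, Eq.~(\ref{U2}) shows that $W'(0)>0$ on this interval at $c_2=0$.

We choose the parameters in the following order.
\begin{enumerate}
\item Take $c_2$ so small that (\ref{S}) holds for all $t\le0$ with common $a$ and $\eta$, and that $m_2=0$ for $t\ge-L_0$ by Lemma~\ref{L1}.
\item Take $L_1>L_0$ so large that $t\le-L_1$ and $m_1=0$ imply $m_2\ge1$, for all $c_1\ge I$. This is possible by (\ref{SD2}) and (\ref{IR}), since $m_1=0$ gives $\av{\phi_1^2}\le1$.
\item Take $\theta>0$ so small that (\ref{win}) still gives $\min U<U(0)$ on $[-L_1,-L_0]$.
\item Take $L_2>L_1$ so large that the right side of (\ref{lose}) exceeds $1$ at $t=-L_2$.
\item Take $c_1$ large enough for Proposition~\ref{P2} on $[-L_2,0]$.
\end{enumerate}

The set of $t\in[-L_2,0]$ with $m_1>0$ is then the closed set where $m_1\ge\eta$. It contains $[-L_1,-L_0]$. It does not contain $-L_2$, by (\ref{gap}) and (\ref{lose}). Also, $m_1=0$ for $t\ge0$ by Lemma~\ref{L1}. Let $t_+$ and $t_-$ be the largest and smallest elements of this set. Choices 1 and 2 give (a) and (c). Statement (b) follows from choice 1 for $t\ge-L_0$, and from Proposition~\ref{P2}(iii) for $t\le-L_0$.
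\end{proof}

\subsection{Tetracritical point phase diagram}

For $\Delta>0$, mean field theory and the truncated model of \cite{NL} give only continuous transitions. This is false for the local functional. By Lemma~\ref{L2}, the number
\[
\kappa=\tfrac14g_2\sup_\sigma v(\sigma)
\]
exceeds $1$. By scaling it does not depend on $g_2$.

\begin{theorem}\label{T4}
Let $g_1g_2/\kappa<w^2<g_1g_2$, with either sign of $w$. For all small $c_2$ and all large $c_1$, the line $\tau_1^c$ contains a segment of first order disorder--order transitions. For large $\tau_2$ the transition is continuous, so the line also contains a tricritical point.
\end{theorem}

\begin{proof}
By the definition of $\kappa$, inequality (\ref{first}) holds on an interval of $\tau_2$. This gives the first order segment. The continuous part is Theorem~\ref{T1}(a).
\end{proof}

Mean field theory replaces $v$ by its limiting value $4/g_2$, which turns (\ref{first}) into $\Delta<0$. Fluctuations raise $v$ above this value. For $w<0$ they thus produce a first order transition in the region where RG allows one and the truncated model has none. The same happens for $w>0$.

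\begin{thebibliography}{99}
\bibitem{KNF} J. M. Kosterlitz, D. R. Nelson, and M. E. Fisher, Phys. Rev. B \textbf{13}, 412 (1976).
\bibitem{IL} Yu. M. Ivanchenko and A. A. Lisyansky, \emph{Physics of Critical Fluctuations} (Springer, New York, 1995).
\bibitem{CPV} P. Calabrese, A. Pelissetto, and E. Vicari, Phys. Rev. B \textbf{67}, 054505 (2003).
\bibitem{AEK} A. Aharony, O. Entin-Wohlman, and A. Kudlis, \emph{Bi- and tetracritical phase diagrams in three dimensions}, arXiv:2203.01168.
\bibitem{LF} K.-S. Liu and M. E. Fisher, J. Low Temp. Phys. \textbf{10}, 655 (1973).
\bibitem{NL} D. Nicolaides and A. A. Lisyansky, \emph{Phase diagrams of systems with two coupled order parameters}, arXiv:cond-mat/9801282.
\bibitem{ADS} M. Aizenman, H. Duminil-Copin, and V. Sidoravicius, Commun. Math. Phys. \textbf{334}, 719 (2015).
\bibitem{GPPS} T. S. Gunaratnam, C. Panagiotis, R. Panis, and F. Severo, \emph{Random tangled currents for $\varphi^4$: translation invariant Gibbs measures and continuity of the phase transition}, arXiv:2211.00319.
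\bibitem{GKP} T. S. Gunaratnam, D. Krachun, and C. Panagiotis, \emph{Existence of a tricritical point for the Blume-Capel model on $\mathbb Z^d$}, arXiv:2210.13394.
\bibitem{EMN} R. S. Ellis and J. L. Monroe, Commun. Math. Phys. \textbf{41}, 33 (1975); R. S. Ellis, J. L. Monroe, and C. M. Newman, \emph{ibid.} \textbf{46}, 167 (1976).
\bibitem{Leb} J. L. Lebowitz, Commun. Math. Phys. \textbf{35}, 87 (1974); J. Stat. Phys. \textbf{16}, 463 (1977).
\bibitem{LP69} A. I. Larkin and S. A. Pikin, Sov. Phys. JETP \textbf{29}, 891 (1969).
\bibitem{CW} S. Coleman and E. Weinberg, Phys. Rev. D \textbf{7}, 1888 (1973).
\bibitem{KS} R. Koteck\'y and S. B. Shlosman, Commun. Math. Phys. \textbf{83}, 493 (1982).
\bibitem{BC} M. Biskup and L. Chayes, Commun. Math. Phys. \textbf{238}, 53 (2003).
\bibitem{BK} M. Biskup and R. Koteck\'y, Commun. Math. Phys. \textbf{264}, 631 (2006).
\bibitem{LP76} J. L. Lebowitz and E. Presutti, Commun. Math. Phys. \textbf{50}, 195 (1976).
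\bibitem{Kunsch} H. K\"unsch, Z. Wahrsch. Verw. Gebiete \textbf{58}, 69 (1981).
\bibitem{Georgii} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions} (de Gruyter, Berlin, 1988).
\bibitem{FSS} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. \textbf{50}, 79 (1976).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. \textbf{62}, 1 (1978).
\bibitem{Grimmett} G. Grimmett, \emph{The Random-Cluster Model} (Springer, Berlin, 2006).
\bibitem{PV} C. Panagiotis and W. Veitch, \emph{Subcritical sharpness for real-valued spin models}, arXiv:2605.31344.
\bibitem{GK} C. Gruber and H. Kunz, Commun. Math. Phys. \textbf{22}, 133 (1971).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{Timar} \'A. Tim\'ar, Proc. Amer. Math. Soc. \textbf{141}, 475 (2013).
\end{thebibliography}

\end{document}
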